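# Nonorientable Minimal Surfaces with Prescribed Ends and Least Total Curvature

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this paper is to determine the least total curvature of a complete nonorientable minimal surface in $\mathbb R^3$ of any given genus with any given number $r\ge2$ of ends. We obtain it by studying a finer question: which lists of end multiplicities occur in which genus? To our knowledge, sharp examples were previously known only on projective planes and Klein bottles (see §2.1).

We do not impose symmetry. Instead we raise the genus without changing the multiplicities of the ends. Suppose that two sheets of a minimal surface are tangent at a point, and that a deformation through minimal surfaces can separate them there. We show in §4 that the sheets can then be joined by any number $n$ of small catenoidal necks, placed at the roots of the $n$-th Hermite polynomial. To do so, we first construct a harmonic map on the glued surface, and then adjust the gluing until that map is conformal.

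Each neck lowers the Euler characteristic by two. It is therefore enough to find minimal spheres and projective planes with the required ends and with such a tangency. For the spheres, the two normals at the tangency must agree, so that the necks destroy orientability. We find these surfaces in §3, near branched coverings of the plane.

Combining the two constructions in §5, we obtain

**Main Theorem B.** *Let $\gamma\ge1$, and let $d_1,\dots,d_r$ be positive integers such that $\sum(d_j+1)$ is even and at least $6$. Then the connected sum of $\gamma$ projective planes, punctured at $r$ points, admits a complete minimal immersion in $\mathbb R^3$ of finite total curvature whose ends have multiplicities $d_1,\dots,d_r$.*

The parity condition is necessary, and the lists $(1)$ and $(1,1)$ cannot occur. The Gauss–Bonnet formula then gives

**Main Theorem A.** *Let $\gamma\ge1$ and $r\ge2$. The finite values of $\int|K|\,dA$ on complete nonorientable minimal surfaces of genus $\gamma$ with $r$ ends are exactly*
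$$2\pi(\gamma-2+w),\qquad w\ \text{even},\quad w\ge\max(6,2r).$$
*The least value is thus $2\pi(\gamma+4)$ for two ends, and $2\pi(\gamma+2r-2)$ for $r\ge3$ ends. For $r=1$ all the displayed values occur, and the only other possible value is $2\pi(\gamma+2)$.*

Exactly one list is left undecided: a single end of multiplicity three, in genus $\gamma\ge3$. We do not settle this well-known case (see [FS, §4.2]). For one end, our examples come within $4\pi$ of the lower bound in every genus.

Several of our tools have a history. Surfaces are joined by small catenoidal necks in [MPP], [Yan] and [Tra], and our balancing equations are of the kind found in [Tra]. Roots of Hermite polynomials occur as positions of helicoids in [TW]. Leaving the conformal problem to the last is classical for Plateau's problem [Cou]. For complete surfaces it is done in [WW], with flat structures in place of harmonic maps.

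## §2. Background and Notation

### 2.1. Nonorientable minimal surfaces

A complete minimal surface of finite total curvature is conformally a closed surface with finitely many punctures $e_1,\dots,e_r$, and its immersion $X$ is proper [Oss]. The end $e_j$ has *multiplicity* $d_j$ if $\partial X$ has a pole of order $d_j+1$ there. We call $w=\sum(d_j+1)$ the *weight*. If the closed surface is a connected sum of $\gamma$ projective planes, the formula of Jorge and Meeks ([JM], [LM2]) reads
$$\int|K|\,dA=2\pi(\gamma-2+w).\tag{2.1}$$

Meeks [Mee] proved that $\frac1{2\pi}\int|K|\,dA\equiv\gamma \pmod 2$. Hence $w$ is even.

If $\sum d_j\le2$, the monotonicity formula shows that the surface is embedded, since a double point would force it to be a cone. A properly embedded surface in $\mathbb R^3$ is orientable. So $(3)$ is the only possible list of weight less than six.

Among the known examples are the following.

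- **$\gamma=1$.** Meeks' Möbius strip [Mee] has the list $(3)$. Oliveira [Oli] found examples with higher multiplicity and with two ends. Examples with embedded ends appear in [Kus], [Bry] and [HK].
- **$\gamma=2$.** López's Klein bottle [Lop] has the list $(3)$. Kusner and Schmitt [KS] found a Klein bottle with four planar ends.
- **Arbitrary $\gamma$.** López and Martín [LM1] constructed highly symmetric one-ended surfaces, whose multiplicity grows with the genus. For approximation theorems with finite total curvature, see [AL].

The orientable problem of least total curvature with two ends was settled recently in [BBFK], following [FS].

### 2.2. Rational surfaces

We use the spinor form of the Weierstrass representation (cf. [KS]). Let $A,B$ be polynomials of degree at most $m$, and let $D$ have degree $2m+2$. Put
$$(\alpha,\beta,\eta)=(A^2,B^2,AB)\frac{dz}{D},\qquad X=\operatorname{Re}\int\big(\alpha-\beta,\,-i(\alpha+\beta),\,2\eta\big).\tag{2.2}$$
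Then $x_1+ix_2=\int\alpha-\overline{\int\beta}$. The map $X$ has no period around a zero $e$ of $D$ exactly when
$$\operatorname{Res}_e\alpha+\overline{\operatorname{Res}_e\beta}=0,\qquad \operatorname{Im}\operatorname{Res}_e\eta=0.\tag{2.3}$$
Call $A,B$ *coprime* if, as binary forms of degree $m$, they have no common zero on the Riemann sphere. In that case $X$ is an immersion, and a zero of $D$ of order $d+1$ is an end of multiplicity $d$.

For projective planes, fix $\varepsilon>0$ and let $I(z)=-\varepsilon^2/\bar z$. For a polynomial $P$ of formal degree $k$, set
$$P^*(z)=(z/\varepsilon)^k\,\overline{P(Iz)}.$$
This operation is antilinear and multiplicative, and $P^{**}=(-1)^kP$. For $k=2m$ we have $\overline{I^*(P\,dz/D)}=P^*dz/D^*$. We require
$$m\ \text{odd},\qquad B=iA^*,\qquad D^*=D.\tag{2.4}$$
Then $\overline{I^*\alpha}=-\beta$ and $\overline{I^*\eta}=\eta$. If $X$ has no periods, $X\circ I-X$ is constant. The constant is zero because $I$ is an involution, so $X$ descends to $\mathbb{RP}^2$.

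The *data* of such a surface consist of the positions of the ends, the pair $(A,B)$, and a constant of integration. The multiplicities are fixed, and the scalar factor of $D$ is chosen smoothly. Let $\operatorname{Per}$ denote the left sides of (2.3), taken

- at $r-1$ of the ends, for a sphere;
- at one lift of each of the $r$ ends, for a projective plane.

Coprime data with $\operatorname{Per}=0$ define what we call a *rational surface*.

### 2.3. Tangencies

Let $X$ be a finite disjoint union of rational surfaces, and let $\Sigma$ be the underlying closed surface. A *simple tangency* is a pair of points $p\ne q$ with the same image and the same tangent plane, but with different second fundamental forms with respect to a common normal.

Write the two sheets as graphs over a plane. Both second fundamental forms are trace-free, so the difference of the two height functions has a nondegenerate critical point. This critical point persists for nearby maps. We call its critical value the *gap* $t$. If a nearby map has periods, we define it by integrating along fixed paths.

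At $X$, the differential $dt$ is a nonzero multiple of the normal component of $\delta X(p)-\delta X(q)$. The choice of reference plane therefore plays no role in the next definition.

**Definition 2.1.** A *regular system* is a finite union of rational surfaces, together with $l\ge0$ disjoint simple tangencies, at which $(\operatorname{Per},t^1,\dots,t^l)$ is a submersion on the space of data.

**Lemma 2.2.** *In a regular system, the multiplicity of any one end can be raised by two. The result is a regular system with the same topology and with tangencies near the given ones.*

**Proof.** Let $e$ be the end. Put $\ell=z-e$ on a sphere. On a projective plane put $\ell=i(z-e)(z-e)^*$, so that $\ell^*=\ell$.

Choose a pair $(A_1,B_1)$ of the same formal degree as $\ell A$, whose value at $e$ is linearly independent of that of $(A,B)$. In the projective case we take $B_1=iA_1^*$. This is possible because $A_1(e)$ and $A_1(Ie)$ can be prescribed freely. Consider the data
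$$(\ell A+\delta A_1,\ \ell B+\delta B_1,\ \ell^2D),\qquad\delta\in\mathbb R,$$
where the original data are also allowed to vary.

At $\delta=0$ these give the original forms (2.2). By the implicit function theorem, $(\operatorname{Per},t^1,\dots,t^l)$ has a nearby regular zero for each small $\delta$. For $\delta\ne0$, linear independence excludes common zeros near $e$, and in the projective case symmetry excludes them near $Ie$. Elsewhere they are excluded by continuity. ∎

### 2.4. Harmonic maps

Given a regular system, let $\mathcal H$ be the set of nearby single-valued harmonic maps $X_\lambda$ for which $\partial X_\lambda$ has poles of order at most $d_j+1$ at the ends. The ends may move. Write $X=X_{\lambda_0}$. The map $X_\lambda$ is conformal when its Hopf differential
$$\Psi_\lambda=\partial X_\lambda\cdot\partial X_\lambda$$
vanishes. All dot products are complex bilinear. On a nonorientable surface, differentials are conjugated under antiholomorphic changes of chart.

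Let $\mathcal Q$ be the real vector space of meromorphic quadratic differentials on $\Sigma$ whose only poles are at the ends of $X$, with orders at most $2d_j+2$. Choose a real linear isomorphism $\Lambda:\mathcal Q\to\mathbb R^N$ whose components are real or imaginary parts of values at points away from the ends and tangencies. We may apply $\Lambda$ to any differential defined at those points.

**Lemma 2.3.** *Near $\lambda_0$ the set $\mathcal H$ is a manifold, and $\lambda\mapsto(\Lambda\Psi_\lambda,t^1,\dots,t^l)$ is a submersion.*

**Proof.** On each component write $2\partial X_\lambda=R\,dz/D$, where $R$ is a triple of polynomials of degree at most $2m$. The elements of $\mathcal Q$ are $S\,dz^2/D^2$ with $\deg S\le4m$. On a projective plane we also have $R^*=R$ and $S^*=S$. For the moment, allow periods.

Two coprime binary forms of degree $m$ generate all forms of degree at least $2m-1$. Applying this twice, we see that $A^2,AB,B^2$ generate all forms of degree $4m$. Hence $\delta R\mapsto R\cdot\delta R$ is onto. In the projective case we average $\delta R$ with $\delta R^*$ to reach the same conclusion.

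Variations of the data of §2.2 preserve $R\cdot R=0$, and the differential of $(\operatorname{Per},t^1,\dots,t^l)$ is onto when restricted to them. So $(R\cdot R,\operatorname{Per},t^1,\dots,t^l)$ is a submersion. Now restrict to $\operatorname{Per}=0$. ∎

## §3. From Branched Coverings to Minimal Surfaces

The goal of this section is

**Proposition 3.1.** *For each list of weight six, there are a rational sphere and a rational projective plane with these multiplicities, each of which is a regular system with one tangency. On the sphere, the oriented normals at the tangency agree.*

### 3.1. Flat models

To the four lists of weight six we attach the following polynomials $E=1+E_1z+\cdots$.

| list | $(5)$ | $(3,1)$ | $(2,2)$ | $(1,1,1)$ |
|---|---|---|---|---|
| $E$ | $(1-z)^6$ | $(1-z)^4(1+z)^2$ | $(1+2z-2z^2)^3$ | $(1-z^3)^2$ |

For $0\le k\le3$, let $\rho_k$ be the residue of $z^kdz/E$ at a zero of $E$. These residues sum to zero over the zeros of $E$.

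- For $(5)$, all $\rho_k$ vanish.
- For $(3,1)$, at $z=-1$ we have $\rho_k=(-1)^k(2-k)/16$.
- For $(2,2)$, differentiating $z^k(1+2z-2z^2)^{-2}$ gives $k\rho_{k-1}+(2k-4)\rho_k+(8-2k)\rho_{k+1}=0$. Since $\rho_0\neq0$, the vector $(\rho_0,\dots,\rho_3)$ is a nonzero multiple of $(4,2,0,-1)$.
- For $(1,1,1)$, at a cube root of unity $e$ we have $\rho_k=(k-2)e^{k+1}/9$.

In every case $\rho_2=0$. Moreover, taking residues at $r-1$ of the ends, we see that
$$(u,v)\mapsto(u\rho_1+v\rho_3)\in\mathbb C^{r-1}\quad\text{and}\quad b\mapsto(\operatorname{Im}b\rho_3)\in\mathbb R^{r-1}\quad\text{are onto}.\tag{3.1}$$

Set $P=z$ when constructing a sphere, and $P=1+E_1z/2$ when constructing a projective plane. Define
$$W=\int\frac{z^2dz}{E},\qquad \eta_0=\frac{aP+bz^3}{E}\,dz,\qquad h=\operatorname{Re}\int\eta_0 .$$
Let $\mathcal A$ be the real vector space of pairs $(a,b)\in\mathbb C^2$ for which $\eta_0$ has real residues. For $(a,b)\in\mathcal A$ we call $(W,h)$ a *flat model*.

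Away from $0$, $\infty$ and the ends, a flat model is locally the graph of a harmonic function over the $W$-plane. So we may speak of its simple tangencies and their gaps.

**Lemma 3.2.** *In each of the eight cases there is a flat model with $ab\ne0$ having a simple tangency whose gap has nonzero differential on $\mathcal A$.*

**Proof.** Let $\omega=e^{2\pi i/3}$.

*One or two ends.* Near $0$ there is a holomorphic function $q=\omega p+O(p^2)$ with $W(q)=W(p)$. Write $\Delta f=f(p)-f(q)$ and put
$$\nu(p)=-\frac{\Delta(P/z^2)}{\Delta z}.$$
This function has a pole of order two or three at $p=0$.

If $b/a=\nu(p)$, then $g=\eta_0/dW=aP/z^2+bz$ satisfies $\Delta g=0$. So the two sheets are parallel at $p$ and $q$. Differentiating the identity that defines $\nu$ gives
$$W'(p)\,\Delta(dg/dW)=-a\,\nu'(p)\,\Delta z .$$
This is nonzero for small $p\ne0$, so the critical point of the height difference is nondegenerate. The gap is $\operatorname{Re}(aH(p))$, where
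$$H(p)=\int_q^p\frac{P+\nu(p)z^3}{E}\,dz=O(p).$$
In the derivative of $H$ the endpoint terms cancel. Hence $H'(p)=\nu'(p)\int_q^pz^3dz/E$, which is not identically zero.

If $r=1$, put $\rho(p)=1$. If $r=2$, let $\rho(p)$ be the residue of $(P+\nu(p)z^3)dz/E$ at one end. It has a pole at $p=0$, because $\rho_3\ne0$. In both cases $(a,b)=(1,\nu(p))/\rho(p)$ lies in $\mathcal A$, and its gap is $\operatorname{Re}(H/\rho)$.

The function $H/\rho$ is holomorphic, nonconstant, and zero at $0$. Its real part therefore has regular zeros $p\ne0$ arbitrarily near $0$, and any such zero close enough to $0$ will do.

*Three ends, projective plane.* Here $W(\omega z)=W(z)$, $P=1$ and $\mathcal A=\{b=2a\}$. We compute
$$h(z)-h(\omega z)=\operatorname{Re}\Big(a(1-\omega)\frac{z}{1-z^3}\Big).$$
The function $z/(1-z^3)$ has nondegenerate critical points where $z^3=-1/2$, with nonzero critical values. Rotating $a$ makes the gap pass transversally through zero.

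*Three ends, sphere.* Now $\mathcal A=\{b=-\bar a\}$. Take $a(1-\bar\omega)=e^{i\theta}$ with $0<\theta<2\pi/3$. Then
$$h(z)-h(\omega z)=\operatorname{Re}\int_0^z\frac{e^{i\theta}\zeta-e^{-i\theta}\zeta^3}{(1-\zeta^3)^2}\,d\zeta$$
has a nondegenerate critical point at $z=e^{i\theta}$. Let $t(\theta)$ be the critical value. Direct differentiation gives
$$t''+t=\frac1{2\sin^2(3\theta/2)},\qquad t(\pi/3)=-\int_0^1\frac{x-x^3}{(1+x^3)^2}\,dx<0,\qquad t'(\pi/3)=0.$$
As long as $t\le0$ we have $t''\ge1/(2\sin^2(3\theta/2))$. The second primitive of the right side tends to $+\infty$ as $\theta\to2\pi/3$. So $t$ has a first zero in $(\pi/3,2\pi/3)$, and $t'>0$ there. ∎

### 3.2. Proof of Proposition 3.1

Take a model from Lemma 3.2 and scale it so that $|a|=1$. The gap is positively homogeneous in $(a,b)$, so it still has a regular zero on $\mathcal A\cap\{|a|=1\}$.

For small $u\in\mathbb C$ put $E_u(z)=E(z-u)/E(-u)$. The residues of
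$$z^2(1+vz)^2\,dz/E_u\tag{3.2}$$
vanish at $u=v=0$, and their linear part there is $2(u\rho_1+v\rho_3)$.

*The sphere.* We use the deformation of López and Ros [LR], in the form
$$A=z+vz^2,\qquad B=\varepsilon^2(a+bz^2),\qquad D=E_u .$$
Divide the vertical period equations and the gap by $\varepsilon^2$. The resulting system is smooth at $\varepsilon=0$.

At $\varepsilon=0$ the horizontal equations say that (3.2) has no residues. They involve only $(u,v)$, and they are submersive by (3.1). For $u=v=0$ the remaining equations say that $(a,b)\in\mathcal A$ and that the flat model has zero gap. These are submersive by (3.1) and Lemma 3.2.

The regular zero thus persists for small $\varepsilon>0$. The pair $A,B$ is coprime because $ab\ne0$ and $v$ is small. At both points of the tangency the horizontal projection is close to $W$, and so it preserves orientation. Hence the normals agree.

*The projective plane.* We insert a Meeks strip of small size at $z=0$. Take $m=5$ and
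$$A=\varepsilon^7y_0+\varepsilon^3y_2z^2+\varepsilon y_3z^3+z^4+vz^5,\qquad D=\varepsilon^6E_uE_u^*=z^6E_u(z)\,\overline{E_u(Iz)} .$$
Then (2.4) holds with
$$B=iA^*=i\varepsilon^2\big(\bar y_0z^5+\bar y_2z^3-\bar y_3z^2+\varepsilon z-\varepsilon^3\bar v\big).$$

Write $[\,\cdot\,]=\frac1{2\pi i}\oint_{|z|=\varepsilon}$. By the residue theorem, the equations (2.3) at the last end can be replaced by the same equations for $[\,\cdot\,]$. The involution $I$ acts on this circle as $z\mapsto-z$, so $[\beta]=\overline{[\alpha]}$. The new equations are therefore $[\alpha]=0$ and $\operatorname{Im}[\eta]=0$.

Put $z=\varepsilon\zeta$, and let $E_1$ now denote the linear coefficient of $E_u$. On $|\zeta|=1$,
$$\varepsilon^{-3}\alpha=\big(\zeta+y_3+\varepsilon(y_2\zeta^{-1}+v\zeta^2)\big)^2\big(1-\varepsilon E_1\zeta+\varepsilon\bar E_1\zeta^{-1}\big)\,d\zeta+O(\varepsilon^2),$$
$$\varepsilon^{-3}\eta=i(\zeta+y_3)(1-\bar y_3\zeta)\zeta^{-2}\,d\zeta+O(\varepsilon).$$
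Hence $\varepsilon^{-4}[\alpha]$ and $\varepsilon^{-3}\operatorname{Im}[\eta]$ extend smoothly to $\varepsilon=0$, where the equations become
$$2y_2y_3+\bar E_1y_3^2=0,\qquad 1-|y_3|^2=0.\tag{3.3}$$
These determine $y_2$ and $|y_3|$ nondegenerately.

Away from $z=0$, the forms $\alpha$, $\beta$ and $\varepsilon^{-2}\eta$ are also smooth at $\varepsilon=0$. There $\alpha$ is (3.2) and $\beta=0$. When $u=v=0$ and (3.3) holds, $\varepsilon^{-2}\eta$ becomes $\eta_0$, with $a=-i\bar y_3$ and $b=i\bar y_0$. The equations at the other $r-1$ ends and the gap equation can therefore be treated exactly as for the sphere. We obtain a regular zero of the whole system for small $\varepsilon>0$.

It remains to check that $A$ and $B$ are coprime. Their common zeros form an $I$-invariant set, so we need only look in $|\zeta|\ge1$. Since $\varepsilon^{-4}A\to\zeta^3(\zeta+y_3)$, the only zeros of $A$ that can lie there are one near $\zeta=-y_3$ and one near $z=\infty$. At the first, $\varepsilon^{-4}B\to-2iy_3\ne0$. At the second, $\varepsilon^{-2}z^{-5}B\to b\ne0$. ∎

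## §4. Adding Necks at a Tangency

### 4.1. Statement and notation

**Theorem 4.1.** *Consider a regular system on $\Sigma$, and assign a positive integer $n$ to each of its tangencies. Form a closed surface by joining the two sheets at each tangency by $n$ tubes, attached compatibly with local orientations that give the two sheets opposite normals. This surface, punctured once for each original end, admits a complete minimal immersion of finite total curvature with the original multiplicities.*

The proof has three steps.

1. For each value of a finite set of parameters, we construct a harmonic map with constant jumps across the necks (§4.2).
2. We choose the parameters so that the jumps and finitely many coefficients of the Hopf differential vanish (§4.3).
3. We show that the map is then conformal and unbranched (§4.4).

All tangencies are treated simultaneously, with one small parameter $\sigma>0$. We put $L=\log(1/\sigma)$ and suppress the index of the tangency.

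At a tangency $(p,q)$, choose Euclidean coordinates in which $X(p)=0$ and the tangent plane is horizontal. Let $\mathbf e$ be the vertical unit vector, and put $\xi=x_1+ix_2$. The sheets are the graphs
$$x_3=\operatorname{Re}(\kappa\xi^2)+O(|\xi|^3),\qquad x_3=\operatorname{Re}(\kappa'\xi^2)+O(|\xi|^3),\qquad\kappa\ne\kappa'.$$
Choose conformal coordinates $z$ at $p$ and $z'$ at $q$, on disjoint disks of a fixed radius $2R_0$, such that $\xi=z+O(|z|^2)$ and $\xi=\bar z'+O(|z'|^2)$. Thus
$$\partial_zX(p)=\tfrac12(1,-i,0),\qquad\partial_{z'}X(q)=\tfrac12(1,i,0).\tag{4.1}$$

By Lemma 2.3, there is a submanifold of $\mathcal H$ through $\lambda_0$ on which $\mu=\Lambda\Psi_\lambda$ and the gaps are coordinates. We take $\lambda$ in it, leave $\mu$ free, and prescribe
$$t=(2n+2)\,\sigma^2L .$$

For the map $X_\lambda$, let $\xi_\lambda$ be the critical point of the height difference. The tangent planes above $\xi_\lambda$ are parallel. Let $N_\lambda$ be their upward unit normal, and let $T_\lambda:\mathbb C\to N_\lambda^\perp$ be the inverse of the horizontal projection. Let $z_\lambda(\xi)$ and $z'_\lambda(\xi)$ be the points of the two sheets above $\xi_\lambda+\xi$.

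The $j$-th neck has parameters $\xi_j,\tau_j,\varphi_j,s_j\in\mathbb C$ and $c_j\in\mathbb R$. Set
$$p_j=z_\lambda(\sigma\xi_j),\qquad q_j=z'_\lambda(\sigma\xi_j+\sigma^2L\tau_j),\qquad S_j=\sigma^4s_j,\qquad F_j=\sigma^2(c_jN_\lambda+\sigma T_\lambda\varphi_j).$$
The parameters, including $\mu$, range over a small closed ball on which the $\xi_j$ are distinct and the $s_j$ are nonzero. Its center is specified in §4.3. All estimates are uniform on this ball. Fix $\delta>0$ so that the disks of radius $4\delta\sigma$ about the $p_j$ and $q_j$ are disjoint.

Remove the disks of radius $|S_j|^{1/2}$ about $p_j$ and $q_j$, and glue by
$$(z-p_j)(z'-q_j)=S_j .\tag{4.2}$$
This gives a conformal surface $\Sigma_\sigma$ with the topology described in the theorem.

### 4.2. The harmonic map

We solve the matching problem across the necks by a contraction; compare [GKN].

Let $G_{p_j}$ be the harmonic function on the component of $\Sigma$ containing $p_j$ which has the singularity $\log|z-p_j|$ at $p_j$ and the opposite logarithmic singularity at one chosen end. Normalize it at a fixed point, and extend it by zero to the other components. Define $G_{q_j}$ likewise.

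Let $C$ be one of the boundary circles, say the one about $p_j$. For an $\mathbb R^3$-valued function $f$ of mean zero on $C$, let $\|f\|$ be the sum of the norms of its Fourier coefficients. Its decaying harmonic extension to the exterior of $C$ satisfies
$$|f^{\rm ext}|\le\|f\|\,|S_j|^{1/2}/|z-p_j| .$$

Let $\chi$ be a fixed cutoff function in the coordinate disk, equal to $1$ on $|z|\le R_0$. The Laplacian of $\chi f^{\rm ext}$ is supported in a fixed annulus. It has integral zero, because $f^{\rm ext}$ has no flux. Solving a Poisson equation on $\Sigma$, we obtain a function $U_Cf$ that is harmonic outside $C$ and differs from $\chi f^{\rm ext}$ by a smooth function of $C^1$ norm $O(\sigma^2\|f\|)$. This correction is harmonic on all of $|z|<R_0$.

We look for a map
$$Y=X_\lambda+\sum_jF_j(G_{p_j}-G_{q_j})+\sum_CU_Cf_C ,$$
where the sums run over the necks of all the tangencies. Near the circles $C$ about $p_j$ and $C'$ about $q_j$, write respectively
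$$Y=F_j\log|z-p_j|+f_C^{\rm ext}+Y_j,\qquad Y=-F_j\log|z'-q_j|+f_{C'}^{\rm ext}+Y_j'.$$
Here $Y_j$ and $Y_j'$ are harmonic on the full disks of radius $2\delta\sigma$. Identifying $C$ with $C'$ by (4.2), we require
$$f_C=Y_j'-Y_j'(q_j),\qquad f_{C'}=Y_j-Y_j(p_j).\tag{4.3}$$

**Lemma 4.2.** *For small $\sigma$ the system (4.3) has a unique solution. It depends continuously on the parameters, and $\|f_C\|=O(\sigma^2)$. On the disks of radius $\delta\sigma$ we have, in the $C^1$ norm,*
$$Y_j=X_\lambda+\sum_{k\ne j}F_k\log|z-p_k|+O(\sigma^2),\qquad Y_j'=X_\lambda-\sum_{k\ne j}F_k\log|z'-q_k|+O(\sigma^2).\tag{4.4}$$
*These sums run over the necks of the same tangency.*

**Proof.** Let $M=\max\|f_C\|$. On the disk of radius $2\delta\sigma$, the terms of $Y_j$ that involve the $f$'s are $O(\sigma M)$. The other terms have oscillation $O(\sigma)$.

Restricting to a circle of radius $O(\sigma^2)$ and removing the mean gains a factor $O(\sigma)$. So the right side of (4.3) is an affine map of the $f$'s whose linear part and constant term both have norm $O(\sigma^2)$. It has a unique fixed point, continuous in the parameters, with $M=O(\sigma^2)$.

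The $f$'s then contribute $O(\sigma^3)$ to $Y_j$, and hence $O(\sigma^2)$ to its gradient on the smaller disk. The regular parts of the $G$'s contribute $O(\sigma^2)$. The same holds for $Y_j'$. ∎

By (4.3), the two expressions for $Y$ near the $j$-th neck differ only by the constant
$$J_j=Y_j(p_j)-Y_j'(q_j)+F_j\log|S_j| .$$
Consequently $\Psi=\partial Y\cdot\partial Y$ is a meromorphic quadratic differential on $\Sigma_\sigma$. Its only poles are at the ends, with orders at most $2d+2$ at an end of multiplicity $d$.

### 4.3. The balancing equations

Put $\zeta=z-p_j$ and $\zeta'=z'-q_j$. Write
$$\partial_\zeta Y_j=V(\zeta)=\sum_{k\ge0}V_k\zeta^k,\qquad\partial_{\zeta'}Y_j'=V'(\zeta')=\sum_{k\ge0}V'_k\zeta'^k .$$
Primes refer to the second sheet. By (4.4), $V$ and $V'$ are bounded and have oscillation $O(\sigma)$ on disks of radius $\delta\sigma$. So $V_k,V_k'=O\big(\sigma(\delta\sigma)^{-k}\big)$ for $k\ge1$. On the neck,
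$$\partial_\zeta Y=V(\zeta)+\frac{F_j}{2\zeta}-\frac{S_j}{\zeta^2}\,V'(S_j/\zeta).\tag{4.5}$$

Expand $\Psi=\sum\Psi_{j,k}\zeta^kd\zeta^2=\sum\Psi'_{j,k}\zeta'^kd\zeta'^2$. Squaring (4.5), and its analogue on the second sheet, gives
$$\Psi_{j,-1}=F_j\cdot V_0+O(\sigma^4),\qquad\Psi'_{j,-1}=-F_j\cdot V_0'+O(\sigma^4),$$
$$\Psi_{j,-2}=\tfrac14F_j\cdot F_j-2S_j\,V_0\cdot V_0'+O(\sigma^8).$$

Consider the continuous map of the parameters
$$\mathcal E_\sigma=\Big(\Lambda\Psi,\ \ \frac{J_j}{\sigma^2L},\ \ \frac{4\Psi_{j,-2}}{\sigma^4},\ \ \frac{2\Psi_{j,-1}}{\sigma^3},\ \ -\frac{2\overline{\Psi'_{j,-1}}}{\sigma^3}\Big).$$
Its source and target have the same real dimension, namely $N$ plus nine for each neck.

**Lemma 4.3.** *For a suitable ball and all small $\sigma$, the map $\mathcal E_\sigma$ has a zero. These zeros tend to the center of the ball, at which $\mu=0$.*

**Proof.** First, $\Lambda\Psi=\mu+O(\sigma^2)$. Since the height difference is critical at $\xi_\lambda$,
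$$X_\lambda(p_j)-X_\lambda(q_j)=t\,\mathbf e-\sigma^2L\,T_\lambda\tau_j+O(\sigma^2).$$
Together with (4.4), this gives
$$\frac{J_j}{\sigma^2L}=(2n+2)\,\mathbf e-T_\lambda\tau_j-\Big(4c_j+2\sum_{k\ne j}c_k\Big)N_\lambda+o(1).$$
Also by (4.4),
$$\frac{F_j\cdot V_0}{\sigma^3}=T_\lambda\varphi_j\cdot\partial_zX_\lambda(p_j)+\frac{c_j}{\sigma}\,N_\lambda\cdot\partial_zX_\lambda(p_j)+\sum_{k\ne j}\frac{\sigma c_jc_k}{2(p_j-p_k)}+O(\sigma).$$
The middle term has a finite limit, because $N_\lambda\cdot\partial_zX_\lambda$ vanishes at $z_\lambda(0)$. On the second sheet there is a similar formula, with the sign of the sum reversed.

It follows that $\mathcal E_\sigma$ converges uniformly to a smooth map $\mathcal E_0$ whose first component is $\mu$. At $\mu=0$, using (4.1), we find that the other components are
$$\Big(2n+2-2c_j-2\sum_kc_k\Big)\mathbf e-\tau_j,\qquad c_j^2-4s_j,$$
$$\bar\varphi_j+2\kappa c_j\xi_j+\sum_{k\ne j}\frac{c_jc_k}{\xi_j-\xi_k},\qquad\bar\varphi_j+2\kappa'c_j\xi_j-\sum_{k\ne j}\frac{c_jc_k}{\xi_j-\xi_k}.$$
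Here $\tau_j$ is regarded as a horizontal vector.

The first two expressions vanish, nondegenerately, at $c_j=1$, $\tau_j=0$, $s_j=1/4$. The sum of the last two determines $\varphi_j$. After the substitution $\xi_j=x_j/\sqrt{\kappa'-\kappa}$, their difference gives
$$x_j=\sum_{k\ne j}\frac1{x_j-x_k}.\tag{4.6}$$

These are Stieltjes' equations [Sze, §6.7]. They are solved by the $n$ distinct real roots of the Hermite polynomial $H_n$, because $H_n''=2xH_n'$ at each root. At this solution, the Jacobian of (4.6) is the real symmetric matrix of the quadratic form
$$\sum_j\dot x_j^2+\sum_{j<k}\frac{(\dot x_j-\dot x_k)^2}{(x_j-x_k)^2}.$$
This matrix is positive definite, and hence invertible over $\mathbb C$.

We have found a zero of $\mathcal E_0$ at which the Jacobian is block triangular, with invertible diagonal blocks. Center the ball there, and take it so small that it contains no other zero. Then $\mathcal E_0$ has Brouwer degree $\pm1$ on the ball, and so does $\mathcal E_\sigma$ for small $\sigma$. Uniform convergence forces the zeros of $\mathcal E_\sigma$ to tend to the center. ∎

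### 4.4. Conformality and the absence of branch points

Choose a zero of $\mathcal E_\sigma$ for each small $\sigma$. Then $\lambda\to\lambda_0$ as $\sigma\to0$, and $Y$ is a single-valued harmonic map on the punctured surface $\Sigma_\sigma$.

**Lemma 4.4.** *For small $\sigma$, we have $\Psi\equiv0$.*

**Proof.** Suppose that this fails along a sequence $\sigma\to0$. Remove from $\Sigma$ the coordinate disks of radius $R_0$ and fixed small disks about the ends, and call the remaining compact set $K$. Multiply $\Psi$ by a positive constant so that its maximum norm on $K$ is $1$.

By (4.2), $\Psi_{j,-k-4}=S_j^{k+2}\Psi'_{j,k}$. The equation $\mathcal E_\sigma=0$ therefore makes the coefficients of orders $-1,-2,-3$ vanish on both sides of each neck. The negative part of the Laurent series at $p_j$ is thus
$$\sum_{k\ge0}S_j^{k+2}\,\Psi'_{j,k}\,\zeta^{-k-4}.$$

Let $M$ be the maximum of $|\Psi|$, in the coordinates $z$ and $z'$, on all the circles of radius $\delta\sigma$ about the $p_j$ and $q_j$. Then $|\Psi'_{j,k}|\le M(\delta\sigma)^{-k}$. So the negative part is $O(\sigma^4M)$ for $|\zeta|\ge\delta\sigma$, and the same is true at $q_j$.

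Subtracting the negative parts leaves a holomorphic function on each full coordinate disk. The maximum principle gives $M\le O(1)+O(\sigma^4M)$. Hence $M$ is bounded, these holomorphic functions are bounded, and the negative parts tend to zero.

Near an end $e$ of multiplicity $d$, the maximum principle bounds $(z-e)^{2d+2}\Psi$. A subsequence therefore converges uniformly on $K$ to an element of $\mathcal Q$. This limit is nonzero and is annihilated by $\Lambda$, which is impossible. ∎

**Conclusion of the proof of Theorem 4.1.** The map $Y$ is now conformal and harmonic. Away from the ends and tangencies it converges smoothly to $X$. Near an end $e$ of multiplicity $d$, the holomorphic vector $(z-e)^{d+1}\partial_zY$ converges to a nowhere vanishing limit. So $Y$ has no branch points in these regions. Its ends are complete and have the original multiplicities, and its total curvature is finite.

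On the first sheet near a tangency, outside the removed disks,
$$\partial_zY=\partial_zX_\lambda+\sum_j\Big(\frac{F_j}{2(z-p_j)}-\frac{S_j}{(z-p_j)^2}\,V'\Big(\frac{S_j}{z-p_j}\Big)\Big)+O(\sigma^2),$$
where $V'$ is the function belonging to the $j$-th neck. Take the dot product with $(1,i,0)$. Since $N_\lambda\to\mathbf e$, we have $(1,i,0)\cdot F_j=o(\sigma^2)$. By (4.1) and (4.4), $(1,i,0)\cdot V'=o(1)$. As $|z-p_j|\ge|S_j|^{1/2}$, we conclude that
$$(1,i,0)\cdot\partial_zY=1+O(|z|)+o(1).$$
So there are no branch points on this sheet near $p$, including on the gluing circles. On the second sheet we use $(1,-i,0)$ in the same way. ∎

## §5. The Proofs of the Main Results

**Proof of Main Theorem B.** Since the weight is even, the number of even entries $d_j$ is even. Choose a list of weight six as follows.

- If some $d_j$ is even, choose $(2,2)$.
- If all $d_j$ are odd, choose $(5)$, $(3,1)$ or $(1,1,1)$, according as $r=1$, $r=2$ or $r\ge3$.

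Up to order, the given list is obtained from the chosen one by appending copies of $(1)$ and $(2,2)$, and then raising entries in steps of two.

Let $\Sigma_0$ be the surface of Proposition 3.1 for the chosen list. We take the sphere if $\gamma$ is even and the projective plane if $\gamma$ is odd. For each appended $(2,2)$, take the sphere of Proposition 3.1 and ignore its tangency. For each appended $(1)$, take a plane, given by $(A,B,D)=(1,0,z^2)$; it has no period conditions.

Apply Lemma 2.2 to these surfaces until all the multiplicities are the prescribed ones. If $\Sigma_0$ is a sphere, the normals at its tangency still agree, by continuity.

Now move each additional surface so that it is tangent to $\Sigma_0$ at a nonflat point of $\Sigma_0$. Choose these points distinct from each other and from the self-tangency. After a dilation of the additional surface, if necessary, the new tangency is simple. Translating that surface in the normal direction changes its own gap, and changes no other gap and no period. So the union is a regular system.

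Apply Theorem 4.1 with one neck for each additional surface, and with $n=\lfloor\gamma/2\rfloor$ necks at the self-tangency. If $\gamma=1$, ignore the self-tangency.

The additional surfaces are spheres attached by connected sum, so they do not change the closed surface. Its Euler characteristic is therefore $\chi(\Sigma_0)-2n=2-\gamma$.

For odd $\gamma$, the surface contains a Möbius strip of $\Sigma_0$. For even $\gamma$, the orientation of $\Sigma_0$ gives the two tangent sheets the same normal, and so it does not extend over the necks. In both cases the surface is nonorientable of genus $\gamma$. ∎

**Proof of Main Theorem A.** By §2.1, the weight $w$ is even and at least $2r$. It is at least $6$ unless the list is $(3)$. Conversely, for even $w\ge\max(6,2r)$, Main Theorem B realizes the list $(w-2r+1,1,\dots,1)$. Formula (2.1) completes the proof. ∎

**Remark.** The construction cannot reach the list $(3)$. The rational surfaces with this list are Enneper's surface and Meeks' strip, and each is unique up to similarity. A similarity does not open a tangency, so neither surface can be a regular system with a self-tangency.

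## References

[AL] A. Alarcón and F. J. López, *Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation*, arXiv:2610.08163.

[BBFK] R. Bardhan, I. Biswas, S. Fujimori and P. Kumar, *On the existence of two-ended minimal surfaces with least total curvature*, arXiv:2612.46253.

[Bry] R. Bryant, *Surfaces in conformal geometry*, Proc. Sympos. Pure Math. 48 (1988), 227–240.

[Cou] R. Courant, *Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces*, Interscience, 1950.

[FS] S. Fujimori and T. Shoda, *Minimal surfaces with two ends which have the least total absolute curvature*, Pacific J. Math. 282 (2016), 107–144.

[GKN] S. Grushevsky, I. Krichever and C. Norton, *Real-normalized differentials: limits on stable curves*, Russian Math. Surveys 74 (2019).

[HK] K. Hamada and S. Kato, *Nonorientable minimal surfaces with catenoidal ends*, Ann. Mat. Pura Appl. 200 (2021).

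[JM] L. Jorge and W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983), 203–221.

[Kus] R. Kusner, *Conformal geometry and complete minimal surfaces*, Bull. Amer. Math. Soc. 17 (1987), 291–295.

[KS] R. Kusner and N. Schmitt, *The spinor representation of surfaces in space*, arXiv:dg-ga/9610005.

[Lop] F. J. López, *A complete minimal Klein bottle in $\mathbb R^3$*, Duke Math. J. 71 (1993), 23–30.

[LM1] F. J. López and F. Martín, *Complete nonorientable minimal surfaces with the highest symmetry group*, Amer. J. Math. 119 (1997), 55–81.

[LM2] F. J. López and F. Martín, *Complete minimal surfaces in $\mathbb R^3$*, Publ. Mat. 43 (1999), 341–449.

[LR] F. J. López and A. Ros, *On embedded complete minimal surfaces of genus zero*, J. Differential Geom. 33 (1991), 293–300.

[MPP] R. Mazzeo, F. Pacard and D. Pollack, *Connected sums of constant mean curvature surfaces in Euclidean 3 space*, J. Reine Angew. Math. 536 (2001), 115–165.

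[Mee] W. H. Meeks III, *The classification of complete minimal surfaces in $\mathbb R^3$ with total curvature greater than $-8\pi$*, Duke Math. J. 48 (1981), 523–535.

[Oli] M. E. G. G. de Oliveira, *Some new examples of nonorientable minimal surfaces*, Proc. Amer. Math. Soc. 98 (1986), 629–636.

[Oss] R. Osserman, *A Survey of Minimal Surfaces*, 2nd ed., Dover, 1986.

[Sze] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[Tra] M. Traizet, *An embedded minimal surface with no symmetries*, J. Differential Geom. 60 (2002), 103–153.

[TW] M. Traizet and M. Weber, *Hermite polynomials and helicoidal minimal surfaces*, Invent. Math. 161 (2005), 113–149.

[WW] M. Weber and M. Wolf, *Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs*, Geom. Funct. Anal. 8 (1998), 1129–1170.

[Yan] S.-D. Yang, *A connected sum construction for complete minimal surfaces of finite total curvature*, Comm. Anal. Geom. 9 (2001), 115–167.
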